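\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{{\cal A}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bq}{{\bf q}}
\newcommand{\br}{{\bf r}}
\newcommand{\bz}{\bar z}
\begin{document}

\title{Nuclear corrections to large $t$ $\rho$ meson photoproduction with a rapidity gap to all orders in the target thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the leading nuclear correction to large $t$ photoproduction of $\rho$ mesons with a rapidity gap and target dissociation. We use the eikonal dipole picture for a nucleus made of classical color charges, at $N_c=3$ and to all orders in the thickness, and we bound the remainder. Color transparency sets in much more slowly than the expected $1/|t|$ law. Up to logarithms the correction is of order $1/\sqrt{|t|}$, and for the nonrelativistic meson vertex it falls only as $1/\ln^2|t|$. It comes from absorption of very asymmetric $q\bar q$ pairs and from scattering of the quark and the antiquark off two different partons. The second contribution is positive and grows as $A^{4/3}$. At weak coupling we find its gap survival factor in closed form; it never drops below $4/9$. Hence the impulse approximation is not an upper limit on the cross section. Radiative corrections are not included.
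\end{abstract}

\section{Introduction}

A large momentum transfer is expected to select small quark-antiquark dipoles, for which a nucleus is transparent. Frankfurt, Strikman and Zhalov \cite{FSZ} proposed to study this effect in ultraperipheral collisions (UPC) at the LHC through the reaction
\begin{equation}
\gamma+A\to\rho+{\it rapidity\ gap}+X .
\label{reac}
\end{equation}
They described the hard step as elastic scattering of the dipole off one parton \cite{FR}, and estimated the effect of the other nucleons by the probability of no inelastic interaction,
\begin{equation}
\frac{A_{eff}}{A}=\frac1A\int d^2b\;T(b)\,e^{-\sigma T(b)} .
\label{old}
\end{equation}
Here $T(b)$ is the nuclear thickness, $\int d^2b\,T=A$, and $\sigma\propto1/|t|$ is the cross section of a dipole of size $1/\sqrt{|t|}$. According to this estimate the nuclear correction is negative and of order $A^{1/3}/|t|$, and the impulse approximation bounds the rates from above.

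Later work has followed two lines. The first refines the attenuation of a dipole that stays in a color singlet state \cite{FSZ2,LM,LS,GSZ}. The second uses Gaussian color fields and allows color exchange with several nucleons. There the dipole-dipole correlator is known at finite $N_c$ \cite{DMW}. Meson production has been computed numerically \cite{MW,MRSSZ} and, for a dilute target, largely analytically \cite{DLS}; see \cite{RTW} for incoherent diffraction into open $q\bar q$ pairs. A Gaussian distribution, however, does not contain the exchange of two hard gluons with one pointlike parton, on which \cite{FSZ} is based. To our knowledge the large $t$ behavior of $A_{eff}/A$ has not been derived with both effects present.

We derive it here, with no expansion in the thickness or in $1/N_c$. Two terms turn out to be larger than the correction in Eq.~(\ref{old}) by a power of $t$.
\begin{itemize}
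\item Pairs in which one constituent has a momentum fraction of order $1/\sqrt{|t|}$ remain large and are absorbed. They give a negative correction of order $\ln|t|/\sqrt{|t|}$.
\item The quark and the antiquark of a large dipole can scatter off two different partons. For transverse mesons this gives a positive correction of order $A^{1/3}/\sqrt{|t|}$, and for the vertex of \cite{FR} one of order $A^{1/3}/\ln^2|t|$. In this term the factor $e^{-\omega}$, $\omega=\sigma T$, is replaced at weak coupling by
\begin{equation}
G(\omega)=\frac49+\frac13\,e^{-\omega/2}+\frac1{18}\,e^{-9\omega/8}+\frac16\,e^{-5\omega/4}.
\label{G}
\end{equation}
\end{itemize}

Both configurations are known from scattering off a nucleon. End point regions were discussed in \cite{IKSS,HLTV}. Independent scattering is Landshoff's mechanism \cite{Land}, and the corresponding region of the $\gamma\to V$ impact factor was noticed in \cite{IK}. For exclusive reactions it was argued that a nucleus filters such large configurations out \cite{RP}. We also draw on two familiar ideas: multiple scattering randomizes the color of a pair \cite{DMW}, and exchange with two nucleons gains a factor $A^{1/3}$ \cite{KT}. What is new is the expansion of the cross section of reaction (\ref{reac}), with its coefficients and a bound on all other contributions.

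In section \ref{s2} we define the model and find the amplitude at large $t$ for a given configuration of partons. In section \ref{s3} we average its square. The result for any coupling is Eqs.~(\ref{mT})--(\ref{mN}), and its weak coupling form is Eqs.~(\ref{RT})--(\ref{RN}). We then discuss the size of the effect and the limits of the calculation.

\section{Amplitude of the rapidity gap process off one parton and off a system of partons}
\label{s2}

Let the nucleus contain $N=\nu A$ partons on the target side of the gap, numbered in the order in which the dipole meets them. We treat them as screened classical color charges \cite{GW}. Parton $j$, at transverse position $s_j$, rotates the color of a quark at $x$ by
\begin{equation}
U_j(x)=e^{iC_j\chi(x-s_j)},\qquad \chi(x)=K_0(\mu|x|),\qquad C_j=\Omega_j\,c\,\Omega_j^\dagger .
\end{equation}
The $\Omega_j$ are independent and uniformly distributed on $SU(3)$, and $c$ is a fixed traceless Hermitian matrix. Its strength $\kappa=\frac13\tr c^2$ is $2\alpha_s^2$ for a gluon and $8\alpha_s^2/9$ for a quark. We keep one species to shorten the formulae.

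For fixed nucleon centers the $s_j$ are independent, with a smooth and rapidly decreasing density around the center of the parent nucleon. The centers may be correlated in any way that is invariant under rotations about the beam. Our bounds are uniform in their positions, so we average over them last.

With $q^2=-t$, $\bz=1-z$ and $V=U_N\cdots U_1$, the cross section summed over target final states is \cite{MW}
\begin{gather}
\frac{d\sigma}{dt}=\frac{\av{|\cA|^2}}{4\pi},\qquad S(x,y)=\frac13\tr V(x)V^\dagger(y),\nonumber\\
\cA=\int_0^1dz\int d^2x\,d^2y\;e^{-i\bq\cdot(zx+\bz y)}\,\Psi(z,x-y)\,[1-S(x,y)] .
\label{amp}
\end{gather}
We consider three overlaps $\Psi(z,\br)$ of the photon and meson wave functions.
\begin{itemize}
\item (T) A transverse meson, $\Psi=(z\bz)^2\psi(z,r)$. This is the end point behavior of the chiral-odd vertex, which was found in \cite{IKSS} to make the nonflip amplitude dominant at accessible $t$. The class also contains the boosted Gaussian model \cite{KMW}, for which $\psi(0,r)=0$.
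\item (L) A longitudinal meson, $\Psi=z\bz(\bz-z)\,\psi(z,r)\,{\bf e}\cdot\br/r^2$, where ${\bf e}$ is the photon polarization. This is the leading twist vertex \cite{GPS,IKSS}.
\item (NR) The nonrelativistic vertex of \cite{FR}, $\Psi=\delta(z-\frac12)K_0(mr)$ with $m=m_V/2$.
\end{itemize}
The function $\psi$ is real and symmetric under $z\leftrightarrow\bz$. We assume that for each $n\ge0$ the $n$-th derivatives in $r$ of $\psi$ and of $\partial_z\psi$ are bounded by a constant times $r^{-n}(1+|\ln r|)e^{-r/r_0}$. In all cases $\Psi(z,\br)=\Psi(\bz,-\br)$, so it is enough to make estimates for $z\le\frac12$.

In estimates we put $\mu=1$. The sign $\lesssim$ hides constants, powers of $\ln q$ and integrable logarithms of distances. We write $O^*(q^{-n})$ for a quantity that is $O(q^{-n+\epsilon})$ for every $\epsilon>0$, and call a quantity negligible if it falls faster than any power. Let $p=2$ for T and NR, and $p=1$ for L. Then $|\Psi|\lesssim z^pr^{p-2}e^{-r/r_0}$, with the delta function omitted in the NR case.

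For one parton at the origin $S$ reduces to
\begin{equation}
S_0(x,y)=\tfrac13\tr e^{ic[\chi(x)-\chi(y)]},
\end{equation}
and we denote the amplitude (\ref{amp}) by $a$. The impulse approximation is $N|a|^2/4\pi$. We also need the amplitude for hard scattering of a single quark. We use $\chi=-\ln(\mu re^{\gamma_E}/2)+O(r^2\ln r)$ and the Fourier transform of a power of $r$. This gives the Coulomb amplitude
\begin{gather}
\int d^2x\,e^{-i{\bf k}\cdot x}\big[e^{ic\chi(x)}-1\big]=\frac{2\pi i}{k^2}H(k)+O^*(k^{-4}),\nonumber\\
H(k)=c\,\Big(\frac{k}{\mu e^{\gamma_E}}\Big)^{ic}\,\frac{\Gamma(1-ic/2)}{\Gamma(1+ic/2)} .
\label{coul}
\end{gather}
Note that $HH^\dagger=c^2$. We put $H_j=\Omega_jH\Omega_j^\dagger$.

We first show that each constituent must pass close to a parton. Fix $z\le\frac12$ and a small $\epsilon>0$, and set
\begin{equation}
\ell=q^{\epsilon-1},\qquad \lambda=2\ell/z\ge4\ell .
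\end{equation}
Let $\theta(x)$ be a smooth radial cutoff equal to 1 for $|x|\le1$ and to 0 for $|x|\ge2$. Define $\Theta_\ell(x)=1-\prod_j[1-\theta((x-s_j)/\ell)]$, and insert in Eq.~(\ref{amp})
\begin{align}
1={}&\Theta_\lambda(x)\Theta_\ell(y)+[1-\Theta_\lambda(x)]\Theta_\ell(y)\nonumber\\
&+\Theta_{\ell/4}(x)[1-\Theta_\ell(y)]+[1-\Theta_{\ell/4}(x)][1-\Theta_\ell(y)] .
\label{part}
\end{align}
A derivative of $U_j(x)$ costs a factor $1/|x-s_j|$, and a derivative of $\Psi$ costs $1/|x-y|$.

In the second term of Eq.~(\ref{part}), $x$ is at least $\lambda/2$ away from $y$ and from all partons. An integration by parts in $x$ then gains $1/(zq\lambda)\sim q^{-\epsilon}$. In the third term $y$ is at least $\ell/2$ away from $x$ and from all partons, and an integration by parts in $y$ gains $1/(q\ell)=q^{-\epsilon}$. In the fourth term we integrate by parts with $\partial_x+\partial_y$, which does not act on $\Psi$, and gain the same factor. These steps can be repeated any number of times. The remaining integrals converge because $\Psi$ and $U_j-1$ decay exponentially.

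Thus only the first term is not negligible, uniformly in $z$ and in the $s_j$. Its size is
\begin{equation}
\lesssim z^p\,\ell^2\min(\lambda,1)^p\lesssim\ell^{2+p}.
\label{size}
\end{equation}
In particular $a=O^*(q^{-2-p})$.

Now let $d$ be the smallest distance between two partons, or 1 if that is smaller. Suppose that $d>10\lambda$. The first term then splits into disjoint regions $|x-s_i|\le2\lambda$, $|y-s_j|\le2\ell$. In each region we replace $U_k(x)$ by $U_k(s_i)$ for $k\ne i$, and $U_k(y)$ by $U_k(s_j)$ for $k\ne j$. This changes $S$ by $O(\lambda/d)$.

If $i=j$, the frozen matrices cancel in the trace and $S$ becomes $S_0(x-s_j,y-s_j)$. The cutoffs can be removed by the same argument applied to one parton. These regions give
\begin{equation}
\cA_1=a\sum_je^{-i\bq\cdot s_j}.
\end{equation}

If $i\ne j$, in the L case the whole contribution is $\lesssim z\ell^2\lambda^2/d\lesssim\ell^3\lambda/d$. In the T and NR cases we also replace $\Psi$ by $\Psi(z,s_i-s_j)$, with an error $\lesssim\ell^4\lambda/d$. The unit term in $1-S$ is then a Fourier transform of smooth cutoffs and is negligible. In the other term the $x$ and $y$ integrals separate, and Eq.~(\ref{coul}) gives
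\begin{gather}
\cA_2=-\frac{4\pi^2}{q^4}\sum_{i\ne j}\int_0^1dz\,\frac{\Psi(z,s_i-s_j)}{(z\bz)^2}\,e^{-i\bq\cdot(zs_i+\bz s_j)}B_{ij}(z),\label{A2}\\
B_{ij}(z)=\tfrac13\tr X_N\cdots X_1Y_1^\dagger\cdots Y_N^\dagger .\nonumber
\end{gather}
Here $X_i=H_i(zq)$ and $X_k=U_k(s_i)$ for $k\ne i$, while $Y_j=H_j(\bz q)$ and $Y_k=U_k(s_j)$ for $k\ne j$. The remainder in Eq.~(\ref{coul}) has relative size $\lesssim\lambda^2\le\lambda/d$. Since $B_{ji}(\bz)=B_{ij}(z)^*$, we may sum over $i<j$ with $B_{ij}$ replaced by $2\re B_{ij}$.

For $d\le10\lambda$ we bound the integrands of $\cA$, $\cA_1$ and $\cA_2$ at fixed $z$ separately, using Eqs.~(\ref{size}) and (\ref{A2}). So for every configuration the total error at fixed $z$ is $\lesssim\ell^{2+p}\min(1,\lambda/d)$. The probability that $d<u$ is $O(u^2)$, and therefore the root mean square error is $\lesssim\ell^{2+p}\min(1,\lambda)$. Finally $\int dz\min(1,2\ell/z)\lesssim\ell$, and in the NR case $\lambda=4\ell$. We obtain
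\begin{align}
\av{|\cA-\cA_1-\cA_2|^2}^{1/2}&=O^*(q^{-5})\qquad\text{(T, NR)},\nonumber\\
\av{|\cA-\cA_1|^2}^{1/2}&=O^*(q^{-4})\qquad\text{(L)}.
\label{dec}
\end{align}

\section{A-dependence of the cross section at any thickness and estimates for heavy nuclei}
\label{s3}

We evaluate in turn the three terms of
\begin{equation}
\av{|\cA|^2}=\av{|\cA_1|^2}+2\re\av{\cA_1^*(\cA-\cA_1)}+\av{|\cA-\cA_1|^2}.
\label{three}
\end{equation}
The parton densities are smooth, so $\av{e^{i\bq\cdot s_j}}$ is negligible and the first term is $N|a|^2$.

The second term describes absorption. Averaging successively over $\Omega_1,\Omega_2,\dots$ turns $S$ into $\prod_kS_0(x-s_k,y-s_k)$. In $\av{e^{i\bq\cdot s_j}\cA}$ we write this product as $S_0h$, where $h$ contains the factors with $k\ne j$, and use
$$1-S_0h=(1-S_0)+(1-h)-(1-S_0)(1-h).$$
The first piece reproduces $a$. The second does not depend on $s_j$ and is negligible. Hence $\av{\cA_1^*(\cA-\cA_1)}=-Na^*\delta$, where
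\begin{gather}
\delta=\int dz\,d^2x\,d^2y\;e^{-i\bq\cdot(zx+\bz y)}\,\Psi(z,x-y)\,f(x,y)\,[1-S_0(x,y)],\label{del}\\
f(x,y)=\frac1N\sum_j\Big\langle1-\prod_{k\ne j}S_0(x+s_j-s_k,\,y+s_j-s_k)\Big\rangle .\nonumber
\end{gather}

Because $\tr c=0$, we have $|1-S_0(x-s,y-s)|\lesssim\min(1,r^2/|y-s|^2)$ with $r=|x-y|$, and exponential decay at large $s$. Integration over $s$ gives $|f|\lesssim r^2$. Derivatives of $f$ at fixed $\br$ can be moved onto the parton densities. A derivative in $\br$ costs at most $\max(1,1/r)$, as one sees by taking $s-x$ as the integration variable in the region $|s-x|<r/2$. So $\Psi f$ is a vertex with two more powers of $r$, and the argument based on Eq.~(\ref{part}) restricts Eq.~(\ref{del}) to $|y|\le2\ell$, $|x|\le2\lambda$.

In the NR case this gives $\delta=O^*(q^{-6})$. This is the $1/|t|$ correction of Eq.~(\ref{old}).

In the T and L cases small $z$ dominates. We set $y=0$ in $\Psi f$, whose gradient is $\lesssim z^pr^{p-1}$. The error is $\lesssim z^p\ell^3\min(\lambda,1)^{p+1}$, and its integral over $z$ is $O^*(q^{-4-p})$. The $y$ integral is now given by Eq.~(\ref{coul}), and the cutoff in $x$ can be removed. The region $z>\frac12$ gives the same expression with $f$ and $S_0$ complex conjugated. Thus
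\begin{gather}
\delta=\frac{4\pi}{q^2}\int_0^\infty dz\,z^pF(z\bq)+O^*(q^{-4-p}),\label{del2}\\
F({\bf k})=\int d^2r\,e^{-i{\bf k}\cdot\br}\,\Psi_0(\br)\,\re[f(r)g(r)],\qquad
g(r)=\tfrac i3\tr e^{ic\chi(r)}H^\dagger(q).\nonumber
\end{gather}
Here $\Psi_0=\lim_{z\to0}\Psi/z^p$, and $f(r)=f(\br,0)$ is radial after the average over nucleon centers. In Eq.~(\ref{del2}) we also replaced $\bz$ by 1 and $\psi(z,r)$ by $\psi(0,r)$, and extended the integral to infinity. These steps cost $O^*(q^{-4-p})$. Indeed, the transformed function is $\lesssim r^p$ and each derivative costs $1/r$, so its transform is $O^*(k^{-2-p})$; the first two replacements bring an extra factor $z$.

To finish we insert $e^{-\eta k}$ and use the limits, as $\eta\to0$,
$$\int_0^\infty dk\,k^2J_0(kr)e^{-\eta k}\to-\frac1{r^3},\qquad\int_0^\infty dk\,kJ_1(kr)e^{-\eta k}\to\frac1{r^2}.$$
The left sides are bounded by $2/r^3$ and $1/r^2$, so the limit may be taken under the $r$ integral. Both polarizations lead to the same integral:
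\begin{equation}
\delta_T=-\frac{8\pi^2D}{q^5},\quad\delta_L=-\frac{8\pi^2i\,({\bf e}\cdot\hat\bq)D}{q^4},\quad
D=\int_0^\infty\frac{dr}{r^2}\,\psi(0,r)\,\re[f(r)g(r)] .
\label{D}
\end{equation}
The dipole sizes that matter in $D$ do not decrease with $q$.

We turn to the third term of Eq.~(\ref{three}). By Eq.~(\ref{dec}) it is $O^*(q^{-8})$ in the L case. In the other cases we need $\av{|\cA_2|^2}$, which we express through the nonnegative function
\begin{equation}
P(z,r)=\sum_{i<j}\big\langle\delta^{(2)}(s_i-s_j-\br)\,[2\re B_{ij}(z)]^2\big\rangle .
\label{P}
\end{equation}

In the NR case the squares of the individual pairs give $(64\pi^2/q^4)^2\int d^2r\,K_0^2P$. In the interference of two different pairs, some parton $i$ belongs to only one of them and carries a phase $e^{\mp i\bq\cdot s_i/2}$. The gradient of the other factors in $s_i$ has only integrable singularities $\lesssim1/|s_i-s_k|$. One integration by parts shows that the interference is $O^*(q^{-9})$.

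In the T case $|\partial_zB_{ij}|\lesssim1/(z\bz)$. Integrating by parts in $z$ over $1/q<z<1-1/q$, we bound the term of a pair with separation $\br$ by $q^{-4}e^{-r/r_0}/(1+q|r_\parallel|)$, up to logarithms and powers of $1+r$. Here $r_\parallel$ is the component along $\bq$. The separations of two different pairs have a bounded joint density, so their interference is $O^*(q^{-10})$. In the averaged square of one pair we set $r_\parallel=0$ everywhere except in the phase $e^{-i(z-z')qr_\parallel}$. The change is
$$\lesssim q^{-8}\int d^2r\,\frac{\min(1,|r_\parallel/r_\perp|)\,e^{-|r_\perp|/r_0}}{(1+q|r_\parallel|)^2}=O^*(q^{-10}).$$
The $r_\parallel$ integral then gives $(2\pi/q)\,\delta(z-z')$.

The interference of $\cA_2$ with the remainder in Eq.~(\ref{dec}) is bounded by the Cauchy--Schwarz inequality. Collecting the terms, we find for any coupling and any thickness
\begin{align}
4\pi\frac{d\sigma_T}{dt}={}&N|a|^2-2N\re(a^*\delta_T)\nonumber\\
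&+\frac{64\pi^5}{q^9}\int_0^1dz\int_0^\infty dr\,\psi^2(z,r)P(z,r)+O^*(q^{-19/2}),\label{mT}\\
4\pi\frac{d\sigma_L}{dt}={}&N|a|^2-2N\re(a^*\delta_L)+O^*(q^{-8}),\label{mL}\\
4\pi\frac{d\sigma_{NR}}{dt}={}&N|a|^2+\frac{4096\pi^4}{q^8}\int d^2r\,K_0^2(mr)P(\tfrac12,r)+O^*(q^{-9}).\label{mN}
\end{align}

The color average in $P$ can be done exactly. Let $Z_0=1$, $Z_k=X_kZ_{k-1}Y_k^\dagger$ and $E_k=X_kY_k^\dagger$, so that $B_{ij}=\frac13\tr Z_N$. By color invariance $\av{Z_{k-1}\otimes Z_{k-1}}$ is a combination of the projectors on ${\bf 6}$ and $\bar{\bf 3}$. These commute with $X_k\otimes X_k$ and $Y_k^\dagger\otimes Y_k^\dagger$, so step $k$ multiplies the average by $\av{E_k\otimes E_k}$. Likewise $\av{Z_{k-1}\otimes Z_{k-1}^*}$ is a combination of the projectors on ${\bf 1}$ and ${\bf 8}$, which commute with $U\otimes U^*$ for unitary $U$. At least one of $X_k$, $Y_k$ is unitary, so step $k$ multiplies this average by $\av{E_k\otimes E_k^*}$.

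The singlet eigenvalue of the last matrix is $\frac13\tr E_kE_k^\dagger$. It equals $\kappa$ for $k=i,j$ and 1 otherwise. The other eigenvalues follow by taking traces. Put $\hat E_k=E_k/\sqrt\kappa$ for $k=i,j$ and $\hat E_k=E_k$ otherwise. Then at fixed positions
\begin{gather}
\av{(2\re B_{ij})^2}=\frac{2\kappa^2}9\Big[1+8\prod_k\eta_k^{(8)}+\re\Big(6\prod_k\eta_k^{(6)}+3\prod_k\eta_k^{(\bar3)}\Big)\Big],\label{col}\\
\eta^{(8)}=\frac{|\tr\hat E|^2-1}8,\quad
\eta^{(6)}=\frac{(\tr\hat E)^2+\tr\hat E^2}{12},\quad
\eta^{(\bar3)}=\frac{(\tr\hat E)^2-\tr\hat E^2}6 .\nonumber
\end{gather}
The first term in the bracket does not depend on the spectator partons. Soft rescattering randomizes the color of the pair, but a pair with random color is a singlet with probability $1/9$, and the gap is then preserved.

We now evaluate these coefficients at weak coupling, $\alpha_s\ln(q/\mu)\ll1$, with the opacity of the whole nucleus kept arbitrary.\footnote{The two limits are compatible. All factors of $V$ are unitary, so the constants in our bounds grow at most as a power of $N$ and stay bounded as $c\to0$. For $N\sim\alpha_s^{-2}$ the remainders are small once $q/\mu$ exceeds a fixed power of $1/\alpha_s$.}
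As in Eq.~(\ref{old}) we use the optical limit, in which nucleons are uncorrelated and $T(b)$ varies slowly on the scale of a hadron.

For the two struck partons $\hat E\to C/\sqrt\kappa$. Hence $\eta^{(8)}=-\frac18$, $\eta^{(6)}=\frac14$ and $\eta^{(\bar3)}=-\frac12$. For a spectator $E=e^{iC\Delta}$ with $\Delta=\chi(s_i-s_k)-\chi(s_j-s_k)$. Expanding, $\eta=1-\beta\kappa\Delta^2/2$, where $\beta=\frac94,\frac52,1$ for ${\bf 8},{\bf 6},\bar{\bf 3}$. The dipole-nucleon cross section is $\sigma(r)=\nu\kappa\int d^2s_k\,\Delta^2$, so the product over spectators averages to $e^{-\beta\omega/2}$ with $\omega=\sigma(r)T(b)$. Equation (\ref{col}) becomes
$$\frac{2\kappa^2}9\Big[1+\frac18e^{-9\omega/8}+\frac38e^{-5\omega/4}+\frac34e^{-\omega/2}\Big]=\frac{\kappa^2}2\,G(\omega),$$
with $G$ as in Eq.~(\ref{G}). As a check, $G(0)=1$ agrees with the direct two-gluon average $4\av{(\frac13\tr C_iC_j)^2}=\kappa^2/2$.

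Counting the pairs gives $P=N\kappa^2n(r)/4$, where
\begin{equation}
n(r)=\frac1A\int d^2b\;T(b)\,\big[\nu T(b)+(\nu-1)w(r)\big]\,G\big(\sigma(r)T(b)\big)
\label{n}
\end{equation}
and $w(r)$ is the normalized distribution of the separation of two partons in one nucleon. In the same limit $g=\kappa[\ln(q/\mu)-K_0(\mu r)]$, and $D=\kappa\bar D$ with
\begin{equation}
\bar D=\int\frac{d^2b}A\,T(b)\int_0^\infty\frac{dr}{r^2}\,\psi(0,r)\big[1-e^{-\sigma(r)T(b)/2}\big]\Big[\ln\frac q\mu-K_0(\mu r)\Big].
\end{equation}

The two-gluon amplitudes off one parton are known \cite{FR,GPS,IKSS}. In our normalization, at large $q$,
\begin{gather*}
a_T=-\frac{4\pi^2\kappa}{q^4}I_T,\qquad a_L=-\frac{4\pi^2i\kappa\,({\bf e}\cdot\hat\bq)}{q^3}I_L,\qquad a_{NR}=-\frac{32\pi^2\kappa}{q^4}\ln\frac{q^2}{4m_V^2},\\
I_T=\int_0^1dz\,\psi(z,0),\qquad I_L=\int_0^1dz\,(\bz-z)\ln\frac{\bz}z\;\psi(z,0).
\end{gather*}
If $\psi$ has the logarithmic singularity of a pointlike photon, $\psi(z,0)$ stands for $\psi(z,1/q)$ with logarithmic accuracy. The ratios $R$ of the cross sections to the impulse approximation are therefore
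\begin{align}
R_T&=1+\frac1{\sqrt{|t|}}\bigg[\frac\pi{I_T^2}\int_0^1dz\int_0^\infty dr\,\psi^2(z,r)\,n(r)-\frac{4\bar D}{I_T}\bigg]+\dots,\label{RT}\\
R_L&=1-\frac{4\bar D}{I_L\sqrt{|t|}}+\dots,\label{RL}\\
R_{NR}&=1+\frac1{\ln^2(|t|/4m_V^2)}\int d^2r\,K_0^2(mr)\,n(r)+\dots\label{RN}
\end{align}

These equations replace Eq.~(\ref{old}) at large $t$. For the NR vertex, and for any transverse vertex with $\psi(0,r)=0$, the impulse approximation is approached from above. Since $\frac49\le G\le1$, the two-nucleon part of the excess cross section is proportional to $\int d^2b\,T^2\propto A^{4/3}$ to within a factor $9/4$. This holds even if the nucleus is black for dipoles of hadronic size. The two-parton term in $R$ carries no power of $\alpha_s$, because it needs only two gluons, as the one-parton term does. When $\psi(0,r)\ne0$ the two terms of Eq.~(\ref{RT}) compete, and at realistic coupling the sign depends on the wave function.

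The end point term takes a simple form in a thick nucleus. Take $\psi$ constant over the relevant distances, as for the asymptotic distribution amplitude. Freeze the logarithm in $\sigma$, so that $\sigma T/2=Q_s^2r^2/4$, and let $Q_s\gg\mu$. We use $\int_0^\infty dr\,r^{u-2}(1-e^{-\alpha r^2})=-\frac12\Gamma(\frac{u-1}2)\alpha^{(1-u)/2}$ and its derivative at $u=0$. At a given impact parameter this gives
\begin{equation}
R_L=1-2\sqrt\pi\,\frac{Q_s}{\sqrt{|t|}}\bigg[\ln\frac{\sqrt{|t|}}{2Q_s}+1+\frac{\gamma_E}2\bigg]+\dots
\end{equation}
Up to the logarithm the correction scales as $A^{1/6}/\sqrt{|t|}$, the square root of the scaling in Eq.~(\ref{old}).

The measured ratio is $A_{eff}/A=R_A/R_N$, where $R_N$ refers to a free nucleon. At lowest order a free nucleon has $\bar D=0$ and $n_N=(\nu-1)w$. With $\bar T=A^{-1}\int d^2b\,T^2$, the bounds on $G$ give, for any $\sigma(r)$,
\begin{equation}
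\frac\nu9\,\big[4\bar T-5w(r)\big]\le n_A(r)-n_N(r)\le\nu\bar T .
\label{bnd}
\end{equation}
For lead, taken as a uniform sphere of radius $r_A=7.1$~fm, $\bar T=9A/(8\pi r_A^2)=0.057$~GeV$^2$. A nucleon profile $\exp(-s^2/2B)$ with $B=4$~GeV$^{-2}$ has $w\le1/(4\pi B)=0.020$~GeV$^2$, so the lower bound is positive. Using $\int d^2r\,K_0^2(mr)=\pi/m^2$, we find for the $\rho$ meson with the NR vertex
\begin{equation}
R_{Pb}-R_N\simeq\frac{\xi\,\nu}{\ln^2(|t|/4m_\rho^2)},\qquad0.3\le\xi\le1.2 .
\end{equation}
With a few partons per nucleon this is of order one at $-t=10$~GeV$^2$, the largest value for which heavy ion rates are discussed in \cite{FSZ}. At such $t$ the asymptotic formula indicates only the size of the effect. The mechanism also has a signature in the final state. The phase in Eq.~(\ref{A2}) shows that $X$ contains two recoil partons, with transverse momenta close to $-z\bq$ and $-\bz\bq$, in place of one with $-\bq$.

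The calculation has three limitations.
\begin{itemize}
\item It is an expansion for $q$ much larger than $Q_s$ and the hadronic scales. It does not address the black disk regime $q\lesssim Q_s$, where the $A^{1/3}$ law of \cite{FSZ} is expected. In the L case the remainder contains the two-parton term, which has no factor $\alpha_s^2$, so Eq.~(\ref{RL}) may set in late.
\item Gluon radiation is omitted. We have not included evolution across the gap, and so do not predict the energy dependence. Nor have we included the Sudakov factor, which should reduce the large dipole terms once $\alpha_s\ln^2(qr_0)$ becomes large.
\item We have not treated double helicity flip, or nonflip vertices that vanish only linearly at the end points. For the latter the one-parton amplitude is itself end point singular \cite{IKSS,HLTV}.
\end{itemize}

\section{Conclusions}

We have found the leading nuclear correction to large $t$ vector meson photoproduction with a rapidity gap, for eikonal scattering off classical color charges and at any target thickness. The absorption of small dipoles, which gives the $1/|t|$ law, is subleading. The leading correction comes from dipoles whose size does not decrease with $t$. Very asymmetric pairs give a negative term of order $\ln|t|/\sqrt{|t|}$. Scattering off two partons gives a positive term of order $A^{1/3}/\sqrt{|t|}$ for transverse mesons, and of order $A^{1/3}/\ln^2|t|$ for the nonrelativistic vertex. The nucleus cannot filter this term out, since at weak coupling at least $4/9$ of it survives. Both terms should be included before a value of $A_{eff}/A$ measured in UPC is converted into the cross section of a small dipole.

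\end{document}
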